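\documentclass[a4paper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\ball}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{A Rank Formula for the Information Dimension\\ of Nonlinear Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geiger and Koch defined the information dimension rate of a stochastic process and evaluated it for stationary Gaussian processes, which include the linear functionals of white Gaussian noise. This paper evaluates it for nonlinear functionals with arbitrary memory. If a stationary process is a functional of $L$-variate white Gaussian noise that is smooth in the sense of Malliavin, then its information dimension rate exists and equals the rank per sample $\rho$ of its random Jacobian. If only $r$ derivatives exist, then the rate lies between $\rho$ and $\rho+(L-\rho)/r$, and both ends are attained. The proof rests on a nonlinear version of the log-determinant formula for Gaussian channels. For every polynomial map $P$ of degree $q$ on $\R^N$ and independent standard Gaussian vectors $X$ and $Z$, the mutual information $I(X;P(X)+Z)$ differs from $\frac12\E\log\det(I+P'(X)P'(X)^\T)$ by at most $3N\log(eq)$, whatever the coefficients of $P$. The same method determines, within a constant per dimension, the capacity of every polynomial Gaussian channel and the rate-distortion function of every Volterra process. It is further shown that $\rho$ is the exact threshold for noiseless compressed sensing of Volterra processes.
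\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{T}{he} \emph{information dimension} of R\'enyi \cite{Renyi} measures how fast the entropy of a random variable grows when it is quantized more and more finely. It governs the rate-distortion function at low distortion \cite{KD} and the limits of analog compression of memoryless sources \cite{WV}. For sources with memory, Jalali and Poor \cite{JP} considered the dimension per sample of long blocks. Geiger and Koch \cite{GK} took the limits in the opposite order. Their \emph{information dimension rate} $d(\{Y_t\})$ is the coefficient of $\log m$ in the entropy rate of the process $\{Y_t\}$ quantized with step size $1/m$. They proved that it equals the rate-distortion dimension, which is an achievable sampling rate in compressed sensing \cite{RJEP}. They also proved that a stationary process with power spectral density (PSD) $\mathsf S$ satisfies
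\begin{equation}\label{eq:GK}
\overline d(\{Y_t\})\le\int_{-1/2}^{1/2}\rank\mathsf S(\theta)\,\dd\theta
\end{equation}
with equality if the process is Gaussian.

Outside the Gaussian class, the known formulas rely on independence or on special structure. For example, Haghighatshoar and Abbe \cite{HA} expressed the dimension of a linear image of finitely many independent discrete-continuous variables as an expected rank. Recent work on the quantized entropy rate at finite resolution \cite{Magland} again concerns Gaussian processes. On the operational side, Gutman and \'Spiewak \cite{GS} proved a matching converse for compressed sensing with Gaussian matrices when the source is $\psi^*$-mixing and has regular marginals. Their hypothesis excludes bandlimited and autoregressive Gaussian sources.

A Gaussian process with a PSD is the output of a linear filter driven by white noise. In this paper, we treat Wiener's general model \cite{Wiener}, in which the filter is replaced by a nonlinear time-invariant system:
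\begin{equation}\label{eq:model}
Y_t=f(\ldots,\xi_{t-1},\xi_t,\xi_{t+1},\ldots),\quad t\in\Z .
\end{equation}
Here $\{\xi_t\}$ is $L$-variate white Gaussian noise. For such processes \eqref{eq:GK} can be far from tight, since a nonlinearity may spread a narrowband signal over all frequencies without increasing its dimension. We show that the PSD must be replaced by the limiting distribution $\nu$ of the squared singular values of the Jacobian $(\partial Y_t/\partial\xi_s)$. Our main result is that, for every smooth $f$,
\begin{equation}\label{eq:main}
d(\{Y_t\})=\nu\bigl((0,\infty)\bigr).
\end{equation}
No rate of memory decay and no nondegeneracy is assumed. We also determine exactly how far \eqref{eq:main} can fail when $f$ has only $r$ derivatives. When $f$ is a polynomial, i.e., a Volterra series of finite order, we show that $\nu$ gives the quantized entropy rate and the rate-distortion function within a constant at all resolutions. For these sources, we further prove that \eqref{eq:main} is the threshold for noiseless compressed sensing with arbitrary linear encoders and arbitrary decoders.

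The difficulty lies in the order of the limits. Computing the rank for each block gives the wrong answer already for bandlimited Gaussian processes, whose blocks all have full rank. One needs an estimate whose error is linear in the block length and uniform in the resolution. We prove that, for every polynomial map $P$ of degree $q$ on $\R^N$ and independent standard Gaussian $X$ and $Z$,
\begin{equation}\label{eq:intro}
\Bigl|I(X;P(X)+Z)-\tfrac12\E\log\det\bigl(I+P'(X)P'(X)^\T\bigr)\Bigr|\le3N\log(eq).
\end{equation}
A variant gives the capacity of the channel $x\mapsto P(x)+Z$ within $5\log(eq)$ nats per input dimension.

Approximations of mutual information by an expected log-determinant go back to Clarke and Barron \cite{CB} and to Brunel and Nadal \cite{BN}. They hold for nonsingular models of fixed dimension as the noise vanishes. Efroimovich's inequality (see \cite{ALPC}) is nonasymptotic, but it is one-sided and has the expectation inside the determinant. For $P(x)=K|x|^2$, it gives the pre-log $N$ in place of $1$. Koliander \emph{et al.} \cite{KRDH} bounded entropies of polynomial images from below by combining the Jacobian with B\'ezout's theorem, and our lower bound follows this idea. The upper bound is the harder half. Its closest relative is Yomdin's quantitative Sard theorem \cite{Yomdin}. Lerario \emph{et al.} \cite{LRT} made the dependence of that theorem on the input dimension explicit, and Kosov and Zhukova \cite{KZ} obtained anticoncentration bounds that are free of the input dimension. Both works hold the output dimension fixed, whereas here the two dimensions grow together. We obtain the upper bound by a different route, which passes through the complex domain.

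Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:vectors} presents \eqref{eq:intro} and the capacity formula. Section~\ref{sec:rate} contains the results on stochastic processes, and Section~\ref{sec:oper} their operational meaning. Section~\ref{sec:concl} discusses the results and their limitations. The proofs are collected in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}
Logarithms are natural. We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the Frobenius norm of a matrix, and $(\cdot)^\T$ and $(\cdot)^\He$ for the transpose and the Hermitian transpose. The Jacobian matrix of a map $P$ is $P'$. The symbols $H$, $h$, $I(\cdot;\cdot)$, and $D(\cdot\|\cdot)$ stand for entropy, differential entropy, mutual information, and relative entropy. Throughout, $Z$ and $Z'$ are real standard Gaussian vectors, and $V$ is a complex Gaussian vector with density $\pi^{-N}e^{-|v|^2}$ on $\C^N$. They are independent of each other and of everything else.

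For $m>0$, let $[y]_m\triangleq\lfloor my\rfloor/m$, applied componentwise. For a stationary $M$-variate process $\{Y_t\}$ of finite variance, we write $Y_1^k\triangleq(Y_1,\ldots,Y_k)$ and
\begin{equation}
H_m\triangleq\lim_{k\to\infty}\frac{H([Y_1^k]_m)}{k},\qquad
d(\{Y_t\})\triangleq\lim_{m\to\infty}\frac{H_m}{\log m}.
\end{equation}
The upper and lower limits over $m$ are denoted by $\overline d(\{Y_t\})$ and $\underline d(\{Y_t\})$. The rate-distortion function $R(D)$ is the limit of $\frac1k\inf I(Y_1^k;\hat Y_1^k)$, where the infimum is subject to $\E|Y_1^k-\hat Y_1^k|^2\le kD$.

For a matrix $A$ with $n$ rows, possibly infinitely many columns, and $\|A\|<\infty$, we set
\begin{equation}
\varphi(A)\triangleq\tfrac12\log\det(I+AA^\He).
\end{equation}
On real matrices, the gradient $(I+AA^\T)^{-1}A$ of $\varphi$ has singular values at most $1/2$, so
\begin{equation}\label{eq:lip}
|\varphi(A)-\varphi(B)|\le\tfrac12\sqrt n\,\|A-B\|.
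\end{equation}

\section{Polynomial Functions of Random Vectors}\label{sec:vectors}
In this section, $P\colon\R^N\to\R^n$ is a map whose components are real polynomials of degree at most $q$, where $q\ge1$. We extend $P$ to $\C^N$ and define
\begin{equation}
u(z)\triangleq\varphi(P'(z)),\qquad J(z)\triangleq e^{u(z)},\qquad z\in\C^N.
\end{equation}
Let $Q(z)$ be the vector of all minors of $P'(z)$, including the empty minor $1$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:Q}
J(z)=|Q(z)|,\qquad\deg Q\le\kappa\triangleq N(q-1).
\end{equation}
In particular, $u$ is smooth, nonnegative, and plurisubharmonic, i.e., its complex Hessian is positive semidefinite.

\subsection{Mutual Information}
If $P$ is linear and $X$ is standard Gaussian, then $I(X;P(X)+Z)=\varphi(P')$. The following theorem extends this formula to all polynomial maps.

\begin{thm}\label{thm:logdet}
Let $X$ be standard Gaussian on $\R^N$. Then
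\begin{equation}\label{eq:logdet}
-N\log(4q)\le I(X;P(X)+Z)-\E\,\varphi(P'(X))\le3N\log(eq).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:logdet}.
\end{IEEEproof}

The bounds depend neither on $n$ nor on the coefficients of $P$. They therefore hold at every signal-to-noise ratio, however singular or ill-conditioned $P$ may be. The order $N\log q$ of the gap cannot be improved.

\begin{example}
Let $N=n=1$ and $P=KT_q$, where $T_q(\cos\theta)=\cos q\theta$. As $K\to\infty$, the difference in \eqref{eq:logdet} tends to
\[
h(T_q(X))-\E\log|T_q'(X)|-h(X)=-H(X\,|\,T_q(X)).
\]
Conditioned on $|X|\le1$, the angle $\Theta=\arccos X$ has finite differential entropy, and $T_q$ folds its range $q$ times onto an interval of length $\pi/q$. Hence $H(X|T_q(X))\ge\Prob(|X|\le1)\log q-O(1)$. Applying $P$ to each of $N$ coordinates multiplies the difference by $N$.
\end{example}

Theorem~\ref{thm:logdet} rests on two geometric estimates, which may be useful elsewhere. The first says that a polynomial image cannot have much volume near a point. It is a Gaussian form of Crofton's formula, and the averaging in its proof is classical; see \cite{EK}.

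\begin{lem}\label{lem:volume}
Let $\Psi\colon\R^k\to\R^p$ be a polynomial map of degree at most $q$. Then
\begin{equation}
\int_{\R^k}e^{-|\Psi(v)|^2/2}\sqrt{\det\bigl(\Psi'(v)^\T\Psi'(v)\bigr)}\,\dd v\le(2\pi eq^2)^{k/2}.
\end{equation}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:volume}.
\end{IEEEproof}

Lemma~\ref{lem:volume} gives the lower bound in \eqref{eq:logdet}. The upper bound calls for the opposite estimate, namely, that the graph of $P$ has enough volume near each of its points. Over the reals this is false, as the tip of a steep parabola shows. Over the complex numbers it is true, even when the volume $J^2\dd z$ of the graph is weighted by $1/J$.

\begin{lem}\label{lem:mono}
For every $x\in\C^N$ and $t>0$,
\begin{equation}\label{eq:mono}
\frac1{(\pi t)^N}\int_{\C^N}\exp\left(-\frac{|z-x|^2+|P(z)-P(x)|^2}{t}\right)J(z)\,\dd z\ge\exp\bigl(-\E\,u(x+\sqrt t\,V)\bigr).
\end{equation}
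\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:mono}.
\end{IEEEproof}

Without a weight, such an inequality follows from the heat-kernel comparison of Cheng, Li, and Yau \cite{CLY} for minimal submanifolds, or from Huisken's monotonicity formula \cite{Huisken}. We accommodate the weight by letting its logarithm evolve under the heat flow of $\C^N$. To prove the upper bound, we then use the points $\re P(z)$ with \emph{complex} $z$ as a random codebook for the real vector $P(X)$. Lemma~\ref{lem:mono} shows that enough codewords lie near $P(X)$. Lemma~\ref{lem:volume}, applied to the graph of $\im P$, shows that the codebook is not too large.

\subsection{Capacity}
Let $\ball\triangleq\{x\in\R^N\colon|x|^2\le N\}$, and let $C(P)$ be the supremum of $I(X;P(X)+Z)$ over all $X$ taking values in $\ball$.

\begin{thm}\label{thm:capacity}
We have
\begin{equation}
\Bigl|C(P)-\max_{x\in\ball}\varphi(P'(x))\Bigr|\le5N\log(eq).
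\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:capacity}.
\end{IEEEproof}

For a nonlinear channel with memory, $x$ is a whole input block. Theorem~\ref{thm:capacity} then says that, up to a constant per symbol, the channel is as good as its linearization at the best operating point.

\section{The Information Dimension Rate}\label{sec:rate}
Let $\{\xi_t\}$ be independent standard Gaussian vectors in $\R^L$. Let $\{Y_t\}$ be given by \eqref{eq:model}, where $f$ is square integrable and takes values in $\R^M$. This process is stationary and ergodic. Expanding $f$ in products of Hermite polynomials gives $f=\sum_{j\ge0}f_j$, where $f_j$ collects the terms of total degree $j$.

\begin{definition}
For a positive integer $r$, the process $\{Y_t\}$ is \emph{$r$ times differentiable} if
\begin{equation}
\sigma_r\triangleq\sum_{j\ge1}j^r\,\E|f_j|^2<\infty.
\end{equation}
It is \emph{smooth} if this holds for every $r$. It is a \emph{Volterra process of order $q$}, where $q\ge1$, if $f_j=0$ for $j>q$.
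\end{definition}

The condition $\sigma_r<\infty$ says that $f$ has $r$ square-integrable Malliavin derivatives, and $\sigma_1=\sum_s\E\|\partial Y_0/\partial\xi_s\|^2$ \cite[Sec.~1.2]{Nualart}. Every finite feedforward network of adders, multipliers, and filters with bounded frequency response produces a Volterra process. Ideal bandpass filters are allowed. A cascade of such a filter, a memoryless $C^\infty$ map with polynomially bounded derivatives, and a second such filter produces a smooth process.

\subsection{The Jacobian Spectrum}
Suppose that $\sigma_1<\infty$, and define
\begin{equation}
A_k\triangleq\left(\frac{\partial Y_t}{\partial\xi_s}\right)_{1\le t\le k,\ s\in\Z},\qquad\Gamma_k\triangleq A_kA_k^\T .
\end{equation}
The random $Mk\times Mk$ matrix $\Gamma_k$ is the Malliavin matrix of $Y_1^k$. Let $\nu_k(\mathcal F)$ be $1/k$ times the expected number of its eigenvalues in the set $\mathcal F$.

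\begin{lem}\label{lem:dos}
The measures $\nu_k$ converge weakly to a measure $\nu$ on $[0,\infty)$ with mass $M$ and finite first moment. For every $m>0$,
\begin{equation}\label{eq:Lambda}
\Lambda(m)\triangleq\lim_{k\to\infty}\frac{\E\,\varphi(mA_k)}{k}=\frac12\int\log(1+m^2\lambda)\,\dd\nu(\lambda).
\end{equation}
\end{lem}
\begin{IEEEproof}
By Fischer's determinant inequality and stationarity, $\E\varphi(mA_k)$ is subadditive in $k$, so the limit exists. Every $\nu_k$ has mass $M$ and first moment $\sigma_1$. Hence the sequence is tight, the logarithm is uniformly integrable, and every limit point $\nu$ satisfies \eqref{eq:Lambda}. Differentiation gives $M-m\Lambda'(m)=\int(1+m^2\lambda)^{-1}\dd\nu(\lambda)$. This determines the Stieltjes transform of $\nu$, so the limit point is unique.
\end{IEEEproof}

\begin{definition}
We call $\nu$ the \emph{Jacobian spectrum} and $\rho\triangleq\nu((0,\infty))$ the \emph{Jacobian rank} of the system \eqref{eq:model}.
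\end{definition}

In the language of random operators, $\nu$ is a density of states \cite{PF}. By dominated convergence,
\begin{equation}\label{eq:rho}
\rho=\lim_{m\to\infty}\frac{\Lambda(m)}{\log m}.
\end{equation}

\subsection{Entropy Rate and Rate-Distortion Function of Volterra Processes}
\begin{thm}\label{thm:volterra}
Let $\{Y_t\}$ be a Volterra process of order $q$. For all $m>0$ and $D>0$,
\begin{align}
\left|H_m-\frac12\int\log(1+m^2\lambda)\,\dd\nu(\lambda)\right|&\le3L\log(eq)+2M\label{eq:volH}\\
\left|R(D)-\frac12\int\log\left(1+\frac{M\lambda}{D}\right)\dd\nu(\lambda)\right|&\le3L\log(eq)+4M.\label{eq:volR}
\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:volterra}.
\end{IEEEproof}

Thus, up to a constant that does not depend on the Volterra kernels, the Jacobian spectrum plays the role that the PSD plays for Gaussian sources.

\subsection{Information Dimension Rate of Differentiable Processes}
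The next theorem is our main result.

\begin{thm}\label{thm:main}
If $\{Y_t\}$ is $r$ times differentiable, $r\ge1$, then
\begin{equation}\label{eq:sobolev}
\rho\le\underline d(\{Y_t\})\le\overline d(\{Y_t\})\le\rho+\frac{L-\rho}{r}.
\end{equation}
In particular, if $\{Y_t\}$ is smooth, then $d(\{Y_t\})$ exists and equals $\rho$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

By \cite[Th.~9]{GK}, the same holds for the rate-distortion dimension. The lower bound is a counterpart for processes of the Bouleau--Hirsch criterion \cite{BH}, by which a vector with an invertible Malliavin matrix has a density. The upper bound has the form of the exponent in the finite-dimensional Sard theorems of Federer \cite[Sec.~3.4]{Federer} and Yomdin \cite{Yomdin}. A Cantor-set construction of the kind used in that theory shows that it is attained.

\begin{prop}\label{prop:sharp}
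For all positive integers $r$ and $L$ and every $\rho\in(0,L)$, there is an $r$ times differentiable process with Jacobian rank $\rho$ and $d(\{Y_t\})=\rho+(L-\rho)/r$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

Hence no finite number of derivatives suffices for \eqref{eq:main}. We close this section with two evaluations of $\rho$.

\begin{example}
A zero-mean Gaussian process with PSD $\mathsf S$ is obtained by passing white noise through the filter $\mathsf S^{1/2}$. Here $\Gamma_k$ is the covariance matrix of $Y_1^k$. By Szeg\H{o}'s theorem for block Toeplitz matrices, $\nu$ is the eigenvalue counting measure of $\mathsf S(\theta)$ averaged over $\theta$. Thus $\rho=\int\rank\mathsf S(\theta)\,\dd\theta$, and we recover the equality in \eqref{eq:GK}.
\end{example}

\begin{example}
Let $\Pi$ be the ideal lowpass filter with passband $[-B/2,B/2]$, $0<B<1$. Let $X=\Pi\xi$, and let $Y_t$ be $X_t$ clipped to $[-a,a]$. With $p\triangleq\Prob(|X_0|<a)$, we claim that
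\begin{equation}
d(\{Y_t\})=\min\{p,B\}.
\end{equation}
In other words, clipping costs no dimension until the fraction of unclipped samples falls below $B$.

The upper bounds $p$ and $B$ follow from \cite[Lemmas~6 and~7, Th.~10]{GK}. Clipping is Lipschitz, so $\sigma_1<\infty$, and it suffices to show that $\rho\ge\min\{p,B\}$. The set $\mathcal S\triangleq\{t\colon|X_t|<a\}$ has density $p$ almost surely. The matrices $\Gamma_k$ are the finite sections of the bounded ergodic operator $\Gamma=\mathbf 1_{\mathcal S}\Pi\mathbf 1_{\mathcal S}$ on $\ell^2(\Z)$. Hence $\nu$ is the expected spectral measure of $\Gamma$ at the site $0$; see \cite{PF}.

Suppose that $p<B$, and let $v\in\ell^2(\mathcal S)$ satisfy $\Gamma v=0$. Then $\Pi v=0$, so the values $(-1)^tv_t$ are samples of an entire function of exponential type at most $\pi(1-B)$ that is bounded on $\R$. This function vanishes on a set of density $1-p>1-B$, so it is zero by Jensen's formula. Thus $(\ker\Gamma)^\perp=\ell^2(\mathcal S)$ and $\rho=\Prob(0\in\mathcal S)=p$. Lowering $a$ replaces rows of $A_k$ by zeros, so $\rho$ is nondecreasing in $a$. This gives $\rho\ge B$ for $p\ge B$.
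\end{example}

\section{Operational Characterization}\label{sec:oper}
Consider encoders $\mathsf{enc}_k\colon\R^{Mk}\to\R^{\ell_k}$ and Borel decoders $\mathsf{dec}_k\colon\R^{\ell_k}\to\R^{Mk}$. They may depend on common randomness that is independent of the source. As in \cite{JP,RJEP,GK}, they achieve \emph{almost zero-distortion recovery} if
\begin{equation}\label{eq:recovery}
\frac1{\sqrt k}\bigl|Y_1^k-\mathsf{dec}_k(\mathsf{enc}_k(Y_1^k))\bigr|\to0\quad\text{in probability.}
\end{equation}
The measurements are exact and the decoders may be discontinuous, so a converse does not follow from rate-distortion theory alone.

\begin{thm}\label{thm:cs}
Let $\{Y_t\}$ be a Volterra process with Jacobian rank $\rho$, and let $R\triangleq\varliminf_{k\to\infty}\ell_k/k$.
\begin{itemize}
\item[i)] If $R>\rho$, then \eqref{eq:recovery} is achieved by linear encoders with independent standard Gaussian entries.
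\item[ii)] If $R<\rho$, then \eqref{eq:recovery} fails for all decoders and all linear encoders and, more generally, for all polynomial encoders whose degree is bounded in $k$.
\end{itemize}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:cs}.
\end{IEEEproof}

Given Theorem~\ref{thm:main}, part i) is the achievability result of Rezagah \emph{et al.} \cite{RJEP}. Part ii) uses that Theorem~\ref{thm:logdet} is uniform in the coefficients, which allows us to send the measurement noise to zero at a fixed block length. Unlike the converse in \cite{GS}, it requires neither $\psi^*$-mixing nor a random encoder.

\section{Conclusions}\label{sec:concl}
The information dimension rate of a smooth system driven by white Gaussian noise is the rank per sample of its Jacobian. The spectral formula of Geiger and Koch is the case where the Jacobian is deterministic. For polynomial systems, the Jacobian also determines the quantized entropy rate, the rate-distortion function, and the capacity within a constant per dimension, and it determines the threshold for noiseless compressed sensing exactly.

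Our results have three limitations. We assumed that the driving noise has finitely many components per sample. The converse in Theorem~\ref{thm:cs} is proved only for Volterra processes. Finally, while the order $N\log q$ in Theorem~\ref{thm:logdet} and both bounds in \eqref{eq:sobolev} are optimal, we did not optimize the numerical constants.

\appendices

\section{Proof of Lemma~\ref{lem:volume}}\label{app:volume}
Let $G$ be a $k\times p$ matrix. By B\'ezout's theorem, for every $y$ the system $G\Psi(v)=y$ has at most $q^k$ solutions with $\det(G\Psi'(v))\ne0$. The area formula therefore gives
\begin{equation}\label{eq:area}
\int|\det(G\Psi')|\,e^{-|G\Psi|^2/2}\,\dd v\le q^k(2\pi)^{k/2}.
\end{equation}
We average \eqref{eq:area} over $G$ with independent standard Gaussian entries. Fix $v$, and put $w\triangleq1+|\Psi|^2$ and $a\triangleq(k+1)/2$. The exponential factor turns the law of each row of $G$ into $w^{-1/2}$ times the centered Gaussian law with covariance $\Sigma=I-\Psi\Psi^\T/w$. The mean of the integrand is thus $g_kw^{-k/2}\det(\Psi'^\T\Sigma\Psi')^{1/2}$, where
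\[
g_k=2^{k/2}\,\Gamma(a)/\sqrt\pi
\]
is the mean absolute determinant of a $k\times k$ standard Gaussian matrix. By the formula for a rank-one update,
\[
\det(\Psi'^\T\Sigma\Psi')\ge\bigl(1-|\Psi|^2/w\bigr)\det(\Psi'^\T\Psi')=w^{-1}\det(\Psi'^\T\Psi').
\]
Consequently,
\begin{equation}\label{eq:cauchy}
\int g_kw^{-a}\sqrt{\det(\Psi'^\T\Psi')}\,\dd v\le q^k(2\pi)^{k/2}.
\end{equation}
Stirling's bound $\Gamma(a)\ge\sqrt{2\pi/a}\,(a/e)^a$ gives $g_k\ge(2a/e)^a/\sqrt a$. Since $w^ae^{-w/2}\le(2a/e)^a$, we obtain
\[
e^{-|\Psi|^2/2}=\sqrt e\,e^{-w/2}\le\sqrt{ea}\,g_kw^{-a}\le e^{k/2}g_kw^{-a}
\]
where we used $ea\le e^a\le e^k$. Together with \eqref{eq:cauchy}, this proves the lemma.

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}
For a smooth real function $\psi$ on $\C^N$, let $\nabla^2\psi\triangleq(\partial^2\psi/\partial\bar z_j\partial z_l)_{j,l}$ be its complex Hessian. Define
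\[
\Phi(z)\triangleq\bigl(z-x,\,P(z)-P(x)\bigr),\qquad g\triangleq\nabla^2|\Phi|^2=\Phi'^\He\Phi'=I+P'^\He P'.
\]
Then $g\succeq I$ and $\det g=J^2$. We use the two operators
\[
\Delta_0\psi\triangleq\tr(\nabla^2\psi),\qquad\Delta_g\psi\triangleq\tr(g^{-1}\nabla^2\psi).
\]
The operator $\Delta_g$ is one quarter of the Laplace--Beltrami operator of the K\"ahler metric $g$. It is therefore symmetric with respect to the volume $J^2\dd z$. (Equivalently, the cofactor matrix of a complex Hessian is divergence free.)

For $0<s\le t$, let $p_s\triangleq(\pi s)^{-N}e^{-|\Phi|^2/s}$. Since $\Phi'g^{-1}\Phi'^\He$ is an orthogonal projection,
\begin{equation}\label{eq:heat1}
\Delta_gp_s=p_s\left(-\frac Ns+\frac{\Phi^\He\Phi'g^{-1}\Phi'^\He\Phi}{s^2}\right)\le p_s\left(-\frac Ns+\frac{|\Phi|^2}{s^2}\right)=\partial_sp_s.
\end{equation}
For $0\le s\le t$, let $u_s(z)\triangleq\E\,u(z+\sqrt{t-s}\,V)$, so that $\partial_su_s=-\Delta_0u_s$. As an average of translates of $u$, this function is plurisubharmonic. Since $g^{-1}\preceq I$, it follows that $\Delta_gu_s\le\Delta_0u_s$. Hence
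\begin{equation}\label{eq:heat2}
\partial_se^{-u_s}=e^{-u_s}\Delta_0u_s\ge e^{-u_s}\Delta_gu_s\ge-\Delta_ge^{-u_s}
\end{equation}
where the last step drops the gradient term of the chain rule.

Now let $F(s)\triangleq\int p_se^{-u_s}J^2\dd z$. The function $J^2$ is a polynomial in $z$ and $\bar z$ and is at least $1$. Thus all derivatives of $u_s$ and of $e^{-u_s}$ grow at most polynomially, whereas $p_s$ and its derivatives have Gaussian decay. We may therefore differentiate under the integral and integrate by parts. By \eqref{eq:heat1}, \eqref{eq:heat2}, and the symmetry of $\Delta_g$,
\[
F'(s)\ge\int\bigl(e^{-u_s}\Delta_gp_s-p_s\Delta_ge^{-u_s}\bigr)J^2\dd z=0.
\]
Since $e^{-u_t}J^2=J$, the left-hand side of \eqref{eq:mono} is $F(t)$. Substituting $z=x+\sqrt s\,v$ and applying Fatou's lemma, we get
\[
F(t)\ge\lim_{s\downarrow0}F(s)\ge e^{-u_0(x)}\det g(x)\int\pi^{-N}e^{-v^\He g(x)v}\dd v=e^{-u_0(x)}
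\]
which is \eqref{eq:mono}.

\section{Proof of Theorem~\ref{thm:logdet}}\label{app:logdet}
We first prove a lower and an upper bound for general inputs, which we shall use again in Appendix~\ref{app:capacity}. We write $Y\triangleq P(X)+Z$.

\subsection{Lower Bound}
Let $\gamma$ be the standard Gaussian density on $\R^N$. Suppose that $X$ has finite variance and a density $f_X$ with $D(f_X\|\gamma)<\infty$. We show that
\begin{equation}\label{eq:lower}
I(X;Y)\ge\E\,u(X)-D(f_X\|\gamma)-N\log(4q).
\end{equation}
Let $p(y|x)$ be the channel law, and let $r(x|y)$ be the probability density in $x$ proportional to $\gamma(x)J(x)\sqrt{p(y|x)}$. By the nonnegativity of relative entropy,
\[
I(X;Y)\ge\E\log\frac{r(X|Y)}{f_X(X)}=\E\,u(X)-D(f_X\|\gamma)-\E\log\int\gamma(v)J(v)\sqrt{\frac{p(Y|v)}{p(Y|X)}}\,\dd v.
\]
Conditioned on $X=x$, the last integral has mean
\begin{equation}\label{eq:bhatt}
\int\gamma(v)J(v)\,e^{-|P(v)-P(x)|^2/8}\,\dd v.
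\end{equation}
The map $\Psi(v)=(v,\frac12(P(v)-P(x)))$ satisfies $\det(\Psi'^\T\Psi')^{1/2}\ge2^{-N}J$. By Lemma~\ref{lem:volume}, \eqref{eq:bhatt} is thus at most $(2\sqrt e\,q)^N\le(4q)^N$. Jensen's inequality yields \eqref{eq:lower}. For $f_X=\gamma$, this is the lower bound in \eqref{eq:logdet}.

\subsection{Upper Bound}
Let $X$ be any real random vector with $\E|X|^2\le N$, and let $0<t\le2$. We show that
\begin{equation}\label{eq:upper}
I(X;Y)\le\E\,u(X+\sqrt t\,V)+N\left(2\log q+\frac12\log\Bigl(1+\frac2t\Bigr)+\frac32\right).
\end{equation}
We start from a bound of Haussler and Opper \cite{HO}. Let $\mu_0$ be a probability measure on $\R^n$, and use its convolution with the law of $Z$ as an auxiliary output distribution. This gives
\begin{align}
I(X;Y)&\le-\E\log\int e^{-|w-P(X)|^2/2+Z^\T(w-P(X))}\,\dd\mu_0(w)\nonumber\\
&\le-\E\log\int e^{-|w-P(X)|^2/2}\,\dd\mu_0(w)\label{eq:HO}
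\end{align}
where the second step holds because the logarithm of the integral is convex in $Z$.

To construct $\mu_0$, put $\beta\triangleq1/(t+2)$, write $z=a+\imath b$, and define a measure on $\C^N$ by
\[
\dd\mu(z)\triangleq J(z)\exp\left(-\beta|a|^2-\frac{|b|^2+|\im P(z)|^2}{t}\right)\dd z.
\]

\subsubsection{Total mass of $\mu$}
The exponent equals $-|\Psi|^2/2$ for the real polynomial map
\[
\Psi(a,b)\triangleq\Bigl(\sqrt{2\beta}\,a,\ \sqrt{2/t}\,b,\ \sqrt{2/t}\,\im P(a+\imath b)\Bigr)
\]
on $\R^{2N}$, whose degree is at most $q$. Write $A=P'(z)=A_1+\imath A_2$ with $A_1$ and $A_2$ real. By the Cauchy--Riemann equations, the differential of $\im P$ is $A_2\,\dd a+A_1\,\dd b$. Sylvester's determinant identity and $\beta t\le1$ give
\[
\det(\Psi'^\T\Psi')=\Bigl(\frac{4\beta}t\Bigr)^N\det\Bigl(I+A_1A_1^\T+\frac{A_2A_2^\T}{\beta t}\Bigr)\ge\Bigl(\frac{4\beta}t\Bigr)^N\det\bigl(I+\re(AA^\He)\bigr).
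\]
The matrix $I+\re(AA^\He)$ is the average of $I+AA^\He$ and its complex conjugate, and both have determinant $J^2$. By the concavity of $\log\det$, its determinant is at least $J^2$. Lemma~\ref{lem:volume} with $k=2N$ now yields
\begin{equation}\label{eq:mass}
\mu(\C^N)\le\Bigl(\frac t{4\beta}\Bigr)^{N/2}(2\pi eq^2)^N.
\end{equation}

\subsubsection{Mass of $\mu$ near a real point}
Let $x\in\R^N$. The Cauchy--Schwarz inequality gives $\beta|a|^2\le|a-x|^2/t+|x|^2/2$. Since $P(x)$ is real and $t\le2$, it follows that
\[
\frac{|\re P(z)-P(x)|^2}2+\beta|a|^2+\frac{|b|^2+|\im P(z)|^2}t\le\frac{|x|^2}2+\frac{|z-x|^2+|P(z)-P(x)|^2}t .
\]
Hence, by Lemma~\ref{lem:mono},
\begin{equation}\label{eq:local}
\int e^{-|\re P(z)-P(x)|^2/2}\,\dd\mu(z)\ge(\pi t)^N\exp\Bigl(-\frac{|x|^2}2-\E\,u(x+\sqrt t\,V)\Bigr).
\end{equation}
Let $\mu_0$ be the image of $\mu/\mu(\C^N)$ under $\re P$. Inserting \eqref{eq:mass} and \eqref{eq:local} in \eqref{eq:HO}, we obtain
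\[
I(X;Y)\le\E\,u(X+\sqrt t\,V)+\frac N2+N\log(eq^2)+\frac N2\log\frac1{\beta t}
\]
which is \eqref{eq:upper}.

\subsection{Returning to the Real Domain}
We need an inequality of Bernstein--Walsh type.

\begin{lem}\label{lem:growth}
Let $a,b\in\R^N$ and $\tau\ge0$. The mean over $\theta\in[0,2\pi]$ of $u(a\cos(\theta+\imath\tau)+b\sin(\theta+\imath\tau))$ exceeds the corresponding mean for $\tau=0$ by at most $\kappa\tau$. The same holds for the maximum over $\theta$.
\end{lem}
\begin{IEEEproof}
By \eqref{eq:Q}, the map
\[
w\mapsto w^\kappa Q\Bigl(a\,\frac{w+w^{-1}}2+b\,\frac{w-w^{-1}}{2\imath}\Bigr)
\]
is polynomial, so the logarithm of its norm is subharmonic. The mean and the maximum of this logarithm over $|w|=e^{-\tau}$ are therefore at most those over $|w|=1$. The claim follows with $w=e^{\imath(\theta+\imath\tau)}$.
\end{IEEEproof}

Let $X$ and $X'$ be independent and standard Gaussian. For real $\theta$,
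\[
X\cos(\theta+\imath\tau)+X'\sin(\theta+\imath\tau)=\cosh\tau\,(X\cos\theta+X'\sin\theta)+\imath\sinh\tau\,(X'\cos\theta-X\sin\theta).
\]
By rotation invariance, this vector has the law of $X+\sqrt t\,V$ with $t=2\sinh^2\tau$. Taking expectations in Lemma~\ref{lem:growth} gives
\[
\E\,u(X+\sqrt t\,V)\le\E\,u(X)+\kappa\tau .
\]
Choose $t=2/q^2$, so that $\tau\le1/q$. Then \eqref{eq:upper} yields
\[
\frac{I(X;Y)-\E\,u(X)}N\le1-\frac1q+2\log q+\frac12\log(1+q^2)+\frac32\le3\log q+\frac52 .
\]
This proves the upper bound in \eqref{eq:logdet}.

\section{Proof of Theorem~\ref{thm:capacity}}\label{app:capacity}
Let $u^*=u(x^*)$ be the maximum of $u$ on $\ball$.

\subsection{Upper Bound}
Fix $x\in\ball$ and write $x+\sqrt t\,V=a+\imath b$. Put $w\triangleq\sqrt{t/N}\,|V|$ and $s\triangleq3w+w^2$, and define $\tau>0$ by $\sinh^2\tau=s$. Since $|a|^2+|b|^2\le N(1+w)^2$ and $|b|^2\le Nw^2$,
\[
\frac{|a|^2}{\cosh^2\tau}+\frac{|b|^2}{\sinh^2\tau}=\frac{|a|^2+|b|^2+|b|^2/s}{1+s}\le N\,\frac{(1+w)^2+w}{1+s}=N.
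\]
The ellipse $\theta\mapsto a\cos\theta/\cosh\tau+b\sin\theta/\sinh\tau$ thus lies in $\ball$ for real $\theta$, and it takes the value $a+\imath b$ at $\theta=\imath\tau$. By Lemma~\ref{lem:growth}, $u(a+\imath b)\le u^*+\kappa\tau$.

For $t=q^{-4}$, we have $\E\tau\le(\E s)^{1/2}\le(3\sqrt t+t)^{1/2}\le2/q$. Hence \eqref{eq:upper} gives
\[
C(P)\le u^*+N\left(2+2\log q+\tfrac12\log(1+2q^4)+\tfrac32\right)\le u^*+5N\log(eq).
\]

\subsection{Lower Bound}
Let $f_X$ be proportional to $J$ on $\ball$ and zero elsewhere. Since $\log\gamma\ge-\frac N2\log(2\pi e)$ on $\ball$, \eqref{eq:lower} gives
\begin{equation}\label{eq:caplow}
C(P)\ge\log\int_\ball J(x)\,\dd x-\frac N2\log(2\pi e)-N\log(4q).
\end{equation}
We claim that
\begin{equation}\label{eq:nik}
J(x^*)\operatorname{vol}(\ball)\le e^N(2q)^{2N}\int_\ball J(x)\,\dd x.
\end{equation}
If $q=1$, then $J$ is constant and \eqref{eq:nik} is clear. Otherwise, let $\alpha\triangleq(2q-1)^{-2}$, and let $s_0,\ldots,s_\kappa$ be the extremal points of the Chebyshev polynomial of degree $\kappa$ for the interval $[\alpha,1]$. Let $c_j$ be the Lagrange coefficients that express the value at $0$ of a polynomial of degree at most $\kappa$ through its values at these points. Their signs alternate, so
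\[
\sum_j|c_j|=T_\kappa\Bigl(\frac{1+\alpha}{1-\alpha}\Bigr)\le\Bigl(\frac{1+\sqrt\alpha}{1-\sqrt\alpha}\Bigr)^\kappa=\Bigl(\frac q{q-1}\Bigr)^{N(q-1)}\le e^N.
\]
By \eqref{eq:Q}, we have $J(x^*)\le\sum_j|c_j|\,J(x^*+s_j(y-x^*))$ for every $y\in\ball$. The map $y\mapsto x^*+s_j(y-x^*)$ sends $\ball$ into itself and has determinant $s_j^N\ge(2q)^{-2N}$. Integrating over $y$ proves \eqref{eq:nik}.

Since $\ball$ contains $[-1,1]^N$, \eqref{eq:caplow} and \eqref{eq:nik} give
\[
C(P)\ge u^*-N\left(3\log q+1+\log8+\tfrac12\log(2\pi e)\right)\ge u^*-5N\log(eq).
\]

\section{Appendix to Section~\ref{sec:rate}}
\subsection{Auxiliary Results}
We first compare quantization with additive noise.

\begin{lem}\label{lem:quant}
Let $U$ and $W$ be random vectors in $\R^n$ of finite variance with $\E|U-W|^2\le nb^2$, where $b\ge0$. Then
\begin{align}
H(\lfloor U\rfloor\,|\,W)&\le\frac n2\log\Bigl(2\pi e\bigl((b+\tfrac12)^2+\tfrac1{12}\bigr)\Bigr)\label{eq:q1}\\
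\bigl|H(\lfloor U\rfloor)-I(W;W+Z)\bigr|&\le n(2+b).\label{eq:q2}
\end{align}
\end{lem}
\begin{IEEEproof}
Let $U_0$ be the center of the quantization cell of $U$, so $\E|U_0-W|^2\le n(b+\frac12)^2$. Let $U_1$ be independent of everything else and uniform on $[-\frac12,\frac12]^n$. Then $H(U_0|W)=h(U_0+U_1|W)\le h(U_0+U_1-W)$, and the Gaussian maximum-entropy bound gives \eqref{eq:q1}.

The same argument with $W+Z$ in place of $W$, together with data processing, gives
\[
H(U_0)-I(W;W+Z)\le H(U_0|W+Z)\le\frac n2\log\Bigl(2\pi e\bigl(\tfrac43+b+b^2\bigr)\Bigr).
\]
In the other direction,
\[
I(W;W+Z)-H(U_0)\le I(W;W+Z|U_0)\le\frac n2\log\bigl(1+(b+\tfrac12)^2\bigr).
\]
Both right-hand sides are at most $n(2+b)$.
\end{IEEEproof}

We next reveal the driving noise to a precision $\delta\in(0,1]$. Write
\[
\xi_t=\sqrt{1-\delta^2}\,\eta_t+\delta\zeta_t
\]
where $\eta$ and $\zeta$ are independent copies of $\xi$. Let $H_m(\delta)\triangleq\lim_kH([Y_1^k]_m|\eta)/k$, which exists by subadditivity. Let $B_j$ be binomial with parameters $j$ and $\delta^2$, and define
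\[
\varepsilon_q(\delta)^2\triangleq\sum_j\E|f_j|^2\;\E\bigl[B_j\mathbf 1\{B_j>q\}\bigr].
\]

\begin{lem}\label{lem:cond}
If $\sigma_1<\infty$, then for every $m>0$, $\delta\in(0,1]$, and integer $q\ge1$,
\begin{equation}
|H_m(\delta)-\Lambda(m\delta)|\le3L\log(eq)+2M+\tfrac32\sqrt M\,m\,\varepsilon_q(\delta).
\end{equation}
\end{lem}
\begin{IEEEproof}
Expand $Y_t$ in orthonormal Hermite products in $(\eta,\zeta)$. By the addition formula for Hermite polynomials, the terms of total degree $j$ and of degree $i$ in $\zeta$ have total energy $\Prob(B_j=i)\,\E|f_j|^2$. For any such expansion, the mean squared norm of the derivative $\nabla_\zeta$ is the sum of the squared coefficients, each weighted by its degree in $\zeta$.

Fix $k$. For $1\le t\le k$, let $\hat Y_t$ be obtained from $Y_t$ by deleting all terms of degree greater than $q$ in $\zeta$ and all terms that involve some $\zeta_s$ with $s\notin\{1,\ldots,k\}$. The terms of the first kind have weighted energy $\varepsilon_q(\delta)^2$. By stationarity and $\sigma_1<\infty$, the weighted energy of the terms of the second kind is bounded and tends to zero as $\min\{t,k-t\}\to\infty$. Every deleted term has degree at least one in $\zeta$, and $\nabla_\zeta Y_1^k=\delta A_k$. Hence
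\begin{equation}\label{eq:approx}
\E|Y_1^k-\hat Y_1^k|^2\le\E\|\delta A_k-\nabla_\zeta\hat Y_1^k\|^2\le k\,\varepsilon_q(\delta)^2+o(k).
\end{equation}

Given $\eta$, the vector $m\hat Y_1^k\in\R^{Mk}$ is a polynomial of degree at most $q$ in the standard Gaussian vector $X\triangleq\zeta_1^k\in\R^{Lk}$. Let $I_k\triangleq I(X;m\hat Y_1^k+Z\,|\,\eta)$. We apply \eqref{eq:q2}, Theorem~\ref{thm:logdet}, and \eqref{eq:lip} conditionally on $\eta$. Averaging with the Cauchy--Schwarz inequality and \eqref{eq:approx}, we obtain, respectively,
\begin{align*}
\bigl|H([Y_1^k]_m|\eta)-I_k\bigr|&\le2Mk+k\sqrt M\,m\,\varepsilon_q(\delta)+o(k)\\
\bigl|I_k-\E\,\varphi(m\nabla_\zeta\hat Y_1^k)\bigr|&\le3Lk\log(eq)\\
\bigl|\E\,\varphi(m\nabla_\zeta\hat Y_1^k)-\E\,\varphi(m\delta A_k)\bigr|&\le\tfrac12k\sqrt M\,m\,\varepsilon_q(\delta)+o(k).
\end{align*}
The lemma follows by adding these bounds, dividing by $k$, and letting $k\to\infty$.
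\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:volterra}}\label{app:volterra}
For $\delta=1$, the process $\eta$ is independent of $\xi$, so $H_m(1)=H_m$. For a Volterra process of order $q$, we have $\varepsilon_q(1)=0$. Thus \eqref{eq:volH} is a special case of Lemma~\ref{lem:cond}.

Now let $m=\sqrt{M/D}$. The reconstruction $[Y_1^k]_m$ meets the distortion constraint, so $R(D)\le H_m$. For any reconstruction $\hat Y_1^k$ that meets it, \eqref{eq:q1} with $b=1$ gives $H([Y_1^k]_m|\hat Y_1^k)\le2Mk$. Hence $R(D)\ge H_m-2M$, and \eqref{eq:volR} follows from \eqref{eq:volH}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsubsection{Upper bound}
The variable $[Y_0]_m$ has finite entropy and is a function of $\xi$. By martingale convergence, $H([Y_0]_m|\xi_{-j}^j)\to0$ as $j\to\infty$. Therefore $H([Y_1^k]_m|\xi_1^k)\le\sum_tH([Y_t]_m|\xi_1^k)=o(k)$, and
\[
I([Y_1^k]_m;\eta)\le I(\xi_1^k;\eta)+H([Y_1^k]_m|\xi_1^k)=kL\log(1/\delta)+o(k).
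\]
It follows that
\begin{equation}\label{eq:cost}
H_m\le H_m(\delta)+L\log(1/\delta).
\end{equation}
For every nonnegative integer $i$, we have $i\mathbf 1\{i>r\}\le i(i-1)\cdots(i-r+1)$. The $r$th factorial moment of $B_j$ is at most $(j\delta^2)^r$, so $\varepsilon_r(\delta)^2\le\sigma_r\delta^{2r}$. Choose $\delta=m^{-1/r}$, so that $m\varepsilon_r(\delta)\le\sqrt{\sigma_r}$. Then \eqref{eq:cost} and Lemma~\ref{lem:cond} with $q=r$ give
\[
H_m\le\frac Lr\log m+\Lambda\bigl(m^{1-1/r}\bigr)+O(1).
\]
By \eqref{eq:rho}, $\overline d(\{Y_t\})\le L/r+\rho(1-1/r)$.

\subsubsection{Lower bound}
We linearize at each scale and add up the increments, as in the method of local entropy averages \cite{HS}. Fix an integer $K\ge2$. Since $[Y_1^k]_m$ is a function of $[Y_1^k]_{Km}$,
\[
H([Y_1^k]_{Km})-H([Y_1^k]_m)\ge H\bigl([Y_1^k]_{Km}\bigm|[Y_1^k]_m,\eta\bigr)=H([Y_1^k]_{Km}|\eta)-H([Y_1^k]_m|\eta).
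\]
Thus $H_{Km}-H_m\ge H_{Km}(\delta)-H_m(\delta)$ for every $\delta$. By dominated convergence,
\[
\frac{\varepsilon_1(\delta)^2}{\delta^2}=\sum_{j\ge1}j\,\E|f_j|^2\bigl(1-(1-\delta^2)^{j-1}\bigr)\to0,\quad\delta\downarrow0.
\]
Applying Lemma~\ref{lem:cond} twice with $q=1$ and $\delta=1/m$, we obtain
\[
\varliminf_{m\to\infty}(H_{Km}-H_m)\ge\Lambda(K)-\Lambda(1)-6L-4M.
\]
We sum these increments along $m=K^j$. For $K^j\le m<K^{j+1}$, an interval of length $1/m$ meets at most two cells of length $K^{-j}$, so $H_m\ge H_{K^j}-M\log2$. Hence
\[
\underline d(\{Y_t\})\ge\frac{\Lambda(K)-\Lambda(1)-6L-4M}{\log K}.
\]
By \eqref{eq:rho}, the right-hand side tends to $\rho$ as $K\to\infty$. This proves \eqref{eq:sobolev}. The statement for smooth processes follows by letting $r\to\infty$.

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
Let $p\triangleq\rho/L$, and let $X$ be a standard Gaussian variable. We construct a Cantor set $\mathcal K\subset[-a,a]$ by removing, at stage $j\ge1$, an open interval of length $l_j=c\,2^{-j}j^{-2}$ from the middle of each of the $2^{j-1}$ remaining intervals. For large $a$ and small $c$, we have $\Prob(X\in\mathcal K)>1-p$. Shrinking $a$ and $c$ by a common factor, we can arrange that $\Prob(X\in\mathcal K)=1-p$.

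Let $\psi$ be a $C^\infty$ function that is positive on $(0,1)$ and zero elsewhere. Define $g$ by $g(0)=0$ and
\[
g'(x)\triangleq\begin{cases}
0,&x\in\mathcal K\\
j^{-1}l_j^{r-1}\psi((x-x_0)/l_j),&x\text{ in a gap }(x_0,x_0+l_j)\text{ of stage }j\\
e^{-1/(|x|-a)},&|x|>a.
\end{cases}
\]
The bumps have disjoint supports, and their $C^{r-1}$ norms tend to zero. Hence $g$ is of class $C^r$, and its derivatives of orders $1,\ldots,r$ are bounded. Let $Y_t$ be obtained by applying $g$ to each component of $\xi_t$. This process is $r$ times differentiable. Its matrices $\Gamma_k$ are diagonal, so its Jacobian rank is $L\,\Prob(g'(X)\ne0)=\rho$.

Conditioned on $X\notin\mathcal K$, the variable $g(X)$ has a density and finite variance, so its information dimension is $1$ \cite{Renyi}. We next condition on $X\in\mathcal K$. Across a gap of stage $j$, the function $g$ increases by $b_j=j^{-1}l_j^r\int\psi$. The sequence $b_j$ decreases and satisfies $\log(1/b_j)=rj\log2+O(\log j)$. Let $j$ be the largest index with $b_j>1/m$. Then $[g(X)]_m$ determines which of the $2^j$ intervals left after stage $j$ contains $X$. Each of them has conditional probability $O(2^{-j})$, so
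\[
H\bigl([g(X)]_m\bigm|X\in\mathcal K\bigr)\ge j\log2-O(1)=\Bigl(\frac1r+o(1)\Bigr)\log m.
\]
Since conditioning reduces entropy and $H_m=L\,H([g(X)]_m)$, we obtain $\underline d(\{Y_t\})\ge L(p+(1-p)/r)=\rho+(L-\rho)/r$. Theorem~\ref{thm:main} gives the matching upper bound.

\section{Proof of Theorem~\ref{thm:cs}}\label{app:cs}
We write $Y\triangleq Y_1^k$, $n\triangleq Mk$, and $\ell\triangleq\ell_k$.

\subsection{Achievability}
We recall the argument of \cite{RJEP} in our setting. Fix $\epsilon>0$ and $m>2\sqrt e/\epsilon$. By the Shannon--McMillan theorem, $[Y]_m$ lies with probability tending to one in a set $\mathcal C_k$ of at most $e^{k(H_m+1)}$ points. Let $G$ be the Gaussian $\ell\times n$ encoder, and let the decoder minimize $|GY-Gc|$ over $c\in\mathcal C_k$.

With probability tending to one, $|G(Y-[Y]_m)|\le2\sqrt{\ell n}/m$. Given $Y$, consider a point $c$ with $|Y-c|\ge\epsilon\sqrt n$. By the Chernoff bound for the chi-square distribution, $|G(Y-c)|\le2\sqrt{\ell n}/m$ has probability at most $(2\sqrt e/(m\epsilon))^\ell$. Since $H_m=(\rho+o(1))\log m$ and $R>\rho$, the union bound over $\mathcal C_k$ vanishes as $k\to\infty$ if $m$ is large enough. Letting $\epsilon$ decrease to zero sufficiently slowly in $k$ proves part i).

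\subsection{Converse}
Suppose that \eqref{eq:recovery} holds, and fix $m$. We first pass to mean squared error. Let $\hat Y$ be the output of the decoder, with each coordinate clipped to $[-b,b]$. By bounded convergence, the mean squared error per coordinate between $\hat Y$ and the clipped version of $Y$ vanishes. For $b$ large enough, we thus have $\varlimsup_k\E|Y-\hat Y|^2/n\le1/m^2$.

Let $X\triangleq\xi_1^k$ and $S\triangleq\mathsf{enc}_k(Y)$. Let $\Omega$ consist of the remaining $\xi_s$ and the common randomness. Since $\hat Y$ is a function of $(S,\Omega)$, the Gaussian maximum-entropy bound gives
\begin{equation}\label{eq:csup}
\varlimsup_{k\to\infty}\frac1kI(X;mY+Z\,|\,S,\Omega)\le\frac M2\log2.
\end{equation}

We now bound this mutual information from below, first for a fixed value of $\Omega$. Then $Y$ and $S$ are polynomials in $X$ of degree at most some $\bar q$ that does not depend on $k$. Let $B$ and $C$ be their Jacobians with respect to $X$, and let $\Pi$ be the orthogonal projection onto the kernel of $C$. For $K>0$, we apply Theorem~\ref{thm:logdet} to the maps $(mY,KS)$ and $KS$ and subtract. This gives
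\begin{align*}
I(X;mY+Z\,|\,KS+Z')&\ge\tfrac12\E\log\det\bigl(I+m^2B(I+K^2C^\T C)^{-1}B^\T\bigr)-6Lk\log(e\bar q)\\
&\ge\E\,\varphi(mB\Pi)-6Lk\log(e\bar q)
\end{align*}
because $(I+K^2C^\T C)^{-1}\succeq\Pi$. The left-hand side equals $I(X;mY+Z)-I(S+Z'/K;mY+Z)$. By the lower semicontinuity of mutual information, its limit superior as $K\to\infty$ is at most $I(X;mY+Z|S)$. Averaging over $\Omega$, we conclude that
\begin{equation}\label{eq:cslow}
I(X;mY+Z\,|\,S,\Omega)\ge\E\,\varphi(mB\Pi)-6Lk\log(e\bar q).
\end{equation}

The matrix $B$ consists of the columns of $A_k$ with $1\le s\le k$. Since $\sigma_1<\infty$, the other columns have total mean squared norm $o(k)$. Let $\tilde\Pi$ extend $\Pi$ by the identity on these other coordinates. By \eqref{eq:lip},
\[
\E\,\varphi(mB\Pi)\ge\E\,\varphi(mA_k\tilde\Pi)-o(k).
\]
The matrix $A_k\tilde\Pi A_k^\T$ differs from $\Gamma_k$ by a matrix of rank at most $\ell$. By interlacing, for every $a>0$ the expected number of its eigenvalues above $a$ is at least $k\nu_k((a,\infty))-\ell$. By Lemma~\ref{lem:dos}, $\varliminf_k\nu_k((a,\infty))\ge\nu((a,\infty))$. Combining \eqref{eq:csup} and \eqref{eq:cslow} along a subsequence with $\ell_k/k\to R$, we obtain
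\[
\bigl(\nu((a,\infty))-R\bigr)\cdot\tfrac12\log(1+m^2a)\le\frac M2\log2+6L\log(e\bar q).
\]
Letting first $m\to\infty$ and then $a\downarrow0$ shows that $R\ge\rho$. This proves part ii).

\end{document}
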